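\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[in]{fullpage}
\usepackage[colorlinks,final]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\ac}{\text{\normalfont !`}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\tCom}{\mathrm{tCom}}
\newcommand{\tLie}{\widetilde{\mathrm{Lie}}{}}
\newcommand{\ttCom}{\widetilde{\mathrm{tCom}}{}}

\begin{document}

\title[Mock homotopy Lie algebras]{Mock homotopy Lie algebras on one generator\\ and the Koszul property}
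\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko, Markl and Remm proved that the operad of $n$-ary Lie algebras with a bracket of degree $d$ is Koszul exactly when $d\equiv n\pmod 2$. We give a short proof of this theorem. For the wrong parity, the free algebra on one generator over the suspended operad has dimension two, and Koszulness would force a space of dimension $2n$ to embed into a space of dimension $n+1$. We also show that the positivity test for the Poincar\'e series misses this failure for every $n\ge3$. The case $n=3$ was previously settled with computer assistance; our argument amounts to factoring a quadratic polynomial.
\end{abstract}

\maketitle

\section*{Introduction}

An $L_\infty$-algebra with a single nonzero bracket, of arity $n$, obeys one quadratic identity of Jacobi type. The bracket has homological degree $n-2$, but the identity can be written down for a bracket of any degree $d$, and this gives an operad $\Lie^n_d$. When the parity of $d$ differs from that of $n$, one speaks of \emph{mock} homotopy Lie algebras. Ungraded algebras with a bracket of odd arity are of this kind.

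In \cite{DMR}, Dotsenko, Markl and Remm relate homotopy algebras with one operation to Veronese powers of operads by Koszul duality. That relation is formal once the definitions are in place. The theorem of their paper that concerns us, and that is not formal, decides when the Koszul property actually holds: \emph{the operad $\Lie^n_d$ is Koszul if and only if $d\equiv n\pmod 2$}. Its difficult half is the mock case. Their proof takes place in a cobar complex. It writes the sum of all left combs with $n+1$ vertices as a boundary, using a lemma from \cite{DMR2} on ``regular'' and ``singular'' edges of trees. It then builds from this formula a cycle of weight $n+2$, and checks that the cycle is not a boundary.

In this paper, we replace all three steps by a comparison of two dimensions. After an operadic suspension, the mock bracket $\ell$ is even and symmetric. The free algebra $A$ on one generator $x$ turns out to have the basis $x,\ \ell(x,\ldots,x)$, and its Koszul complex is
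\[
0\longrightarrow S^{2n-1}(A)\longrightarrow S^n(A)\longrightarrow A .
\]
The two symmetric powers have dimensions $2n>n+1$, so the operad is not Koszul. The formula for left combs is no longer needed, and we do not reprove it.

It is also shown in \cite{DMR} that for $n=3$ the mock operad passes the positivity test for Poincar\'e series. The proof combines Lagrange inversion, Zeilberger's algorithm and Poincar\'e's theorem on difference equations. We obtain the same conclusion for all $n\ge3$ from the formula for the derivative of an inverse function.

The tools we use have a long history. Testing Koszulness on free algebras goes back to Ginzburg and Kapranov \cite[Th.~4.2.5]{GiKa}. Our computation of $A$ is a version of an observation of Gordan and Noether \cite{GoNo}: a polynomial map $H$ whose Jacobian matrix satisfies $JH\cdot H=0$ also satisfies $H(x+tH(x))=H(x)$; see de Bondt \cite[Prop.~1.3, Rem.~1.4]{dB}, where this is expressed through derivations as well. For $n=2$, non-Koszulness was noted by Getzler and Kapranov \cite{GeKa}, and small free algebras are examined by Remm \cite{Re}. The Koszul case is that of the algebras of Hanlon and Wachs \cite{HaWa}. We treat it with a quadratic Gr\"obner basis, as is done in \cite{DMR}, but we exhibit the basis directly instead of deducing it from results on Veronese powers.

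\subsection*{Organisation of the paper}
Section~\ref{sec:recoll} states the general facts about Koszul duality that we rely on. The main result, Theorem~\ref{th:main}, is proved in Section~\ref{sec:mock}, and the positivity statement in Section~\ref{sec:positivity}. For completeness, Section~\ref{sec:Veronese} records a direct proof of the duality for Veronese powers; nothing else depends on it. No result of \cite{DMR} or \cite{DMR2} is used in the proofs.

\section{Recollections}\label{sec:recoll}

We work with graded vector spaces over a field $\bbk$ of characteristic zero, and we fix an integer $n\ge2$. Our general reference is \cite{LoVa}. The symbol $s$ has degree $1$. The operadic suspension of $\calP$ is the Hadamard product $\calS\otimes\calP$, where $\calS$ is the endomorphism operad of $\bbk s$; thus $\calS(m)$ is the sign representation of $S_m$, placed in degree $1-m$. The free operad $\calT(E)$ and the cofree conilpotent cooperad $\calT^c(E)$ are weight graded by the number of vertices, and a subscript $(j)$ indicates weight $j$.

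\subsection{Koszul duals}
Let $\calP=\calT(E)/(R)$, with $R\subset\calT(E)_{(2)}$, be a quadratic operad. Its Koszul dual cooperad $\calP^{\ac}$ is the subcooperad of $\calT^c(sE)$ formed by the elements killed by the differential of the bar construction $\mathsf B(\calP)$ \cite[Sec.~7.3]{LoVa}. In low weights,
\begin{equation}\label{eq:low}
\calP^{\ac}_{(1)}=sE,\qquad \calP^{\ac}_{(2)}=s^2R .
\end{equation}
Assume now that $E$ is finite-dimensional and concentrated in arity $n$. The aritywise linear dual $\calP^\vee$ of $\calP^{\ac}$ is the quadratic operad generated by $(sE)^*$ whose relations form the annihilator of $s^2R$. Up to operadic suspension, it is the Koszul dual operad $\calP^!$ \cite[Sec.~7.2]{LoVa}.

\subsection{Criteria of Koszulness}
We need three standard facts about such an operad $\calP$.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} If one of the operads $\calP$, $\calS\otimes\calP$, $\calP^\vee$ is Koszul, then so are the other two \cite[Sec.~1]{MaRe}.
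\item\label{K2} If the quadratic relations of $\calP$, regarded as a shuffle operad, form a Gr\"obner basis, then $\calP$ is Koszul \cite{DoKh,Ho}. The hypothesis means that the tree monomials not divisible by any leading term of these relations, called normal monomials, are linearly independent in $\calP$.
\item\label{K3} If $\calP$ is Koszul and $A=\calP(V)$ is a free algebra, then the Koszul complex
\[
\cdots\longrightarrow K_2\longrightarrow K_1\longrightarrow K_0=A,\qquad
K_j=\calP^{\ac}(m_j)\otimes_{S_{m_j}}A^{\otimes m_j},\quad m_j=j(n-1)+1,
\]
is exact at $K_j$ for every $j>0$. This is the acyclicity of the operadic Koszul complex $\calP^{\ac}\circ\calP$ \cite[Sec.~7.4]{LoVa}, evaluated on $V$.
\end{enumerate}

\section{Operads of \texorpdfstring{$n$}{n}-ary Lie algebras and their Koszulness}\label{sec:mock}

The following four families of operads are those of \cite[Sec.~5]{DMR}.

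\begin{definition}
Let $d$ be an integer.
\begin{itemize}
\item The operad $\tCom^n_d$ has one symmetric generator $\mu$ of arity $n$ and degree $d$, and the relations $\mu\circ_i\mu=\mu\circ_j\mu$ for $1\le i,j\le n$.
\item The operad $\Lie^n_d$ has one antisymmetric generator $b$ of arity $n$ and degree $d$, and the relation $\sum_\delta\sgn(\delta)\,(b\circ_1b).\delta=0$, where $\delta$ runs over the $(n,n-1)$-unshuffles.
\item Their suspended versions are $\ttCom^n_d=\calS\otimes\tCom^n_{d+n-1}$ and $\tLie^n_d=\calS\otimes\Lie^n_{d+n-1}$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Sec.~5]{DMR}}]\label{th:main}
For all $n\ge2$ and $d\in\mathbb Z$,
\begin{itemize}
\item $\tLie^n_d$ is Koszul precisely for odd $d$, and $\tCom^n_d$ precisely for even $d$;
\item $\Lie^n_d$ is Koszul precisely for even $n-d$, and $\ttCom^n_d$ precisely for odd $n-d$.
\end{itemize}
\end{theorem}

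We first describe the operads $\tCom^n_d$, and then turn to the free algebra on which the proof rests.

\subsection{The totally commutative operads}
Let $\lambda$ be a symmetric generator of arity $n$ and of any degree. For an $n$-element subset $I$ of $\{1,\ldots,2n-1\}$, let $\lambda_I$ be the composite $\lambda\circ_1\lambda$ with its inputs relabelled so that the inner operation receives those in $I$. The elements $\lambda_I$ form a basis of $\calT(\lambda)_{(2)}$, which $S_{2n-1}$ permutes without signs. Also, $\lambda\circ_i\lambda=\lambda_{\{i,\ldots,i+n-1\}}$.

The orbit of the relation $\mu\circ_1\mu=\mu\circ_2\mu$ identifies $\mu_I$ with $\mu_J$ whenever $I$ and $J$ differ in one element. Hence the quadratic relations of $\tCom^n_d$ are spanned by all the differences $\mu_I-\mu_J$. On the Lie side, tensoring with the sign representations $\calS(n)$ and $\calS(2n-1)$ removes both the antisymmetry and the signs $\sgn(\delta)$. So $\tLie^n_d$ has one symmetric generator $\ell$ of degree $d$, and one relation
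\begin{equation}\label{eq:Jacobi}
\sum_I\ell_I=0 .
\end{equation}
The annihilator of the sum of the vectors of a basis is spanned by the differences of the vectors of the dual basis. Since $(s\ell)^*$ has degree $-d-1$, we conclude that
\begin{equation}\label{eq:dual}
\bigl(\tLie^n_d\bigr)^\vee\cong\tCom^n_{-d-1}.
\end{equation}

Both parts of the next proposition are known \cite{DMR}. The second is the familiar sign argument on the pentagon; compare \cite[Lemma~19]{MaRe}.

\begin{proposition}\label{prop:tCom}
If $d$ is even, then $\tCom^n_d$ is Koszul. If $d$ is odd, then $\tCom^n_d$ is zero in all weights $j\ge3$.
\end{proposition}

\begin{proof}
Let $d$ be even. For a single generator, the path-lexicographic order of \cite{DoKh} begins by comparing the sequences of depths of the leaves $1,2,\ldots$ lexicographically. The least of the monomials $\mu_I$ is therefore $\mu\circ_n\mu$, and each of the others is the leading term of a relation $\mu_I-\mu\circ_n\mu$. In a normal monomial all compositions must then occur in the last slot, and the shuffle condition determines the labels of the leaves. So the right comb is the only normal monomial of its arity. It is nonzero in $\tCom^n_d$: as $\mu$ is even, sending it to the $n$-fold product defines a morphism of ungraded operads to $\Com$, and the right comb goes to the product of all its arguments. Now \ref{K2} applies.

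Let $d$ be odd, and let $\xi$ be the common value of the elements $\mu\circ_i\mu$. For $1\le i,j\le n$, the sequential composition axiom gives
\[
\xi\circ_{i+j-1}\mu=(\mu\circ_i\mu)\circ_{i+j-1}\mu=\mu\circ_i(\mu\circ_j\mu)=\mu\circ_i\xi .
\]
Taking $i=1$ and $i=n$, we see that $\eta=\xi\circ_k\mu$ is the same for all $1\le k\le 2n-1$. Its orbit therefore spans the component of weight three. The parallel composition axiom interchanges two odd operations, so
\[
\eta=(\mu\circ_2\mu)\circ_1\mu=-(\mu\circ_1\mu)\circ_{n+1}\mu=-\eta .
\]
Thus the component of weight three vanishes, and with it all the higher ones.
\end{proof}

\subsection{The free algebra on one generator}

\begin{lemma}\label{lm:free}
Let $d$ be even. The free $\tLie^n_d$-algebra $A$ on one generator $x$ of degree $0$ has a basis consisting of the two even elements $x$ and $y=\ell(x,\ldots,x)$.
\end{lemma}

\begin{proof}
The elements $x$ and $y$ are linearly independent, because they have different weights, $\ell$ is symmetric, and there are no relations in weights below two. For $1\le k\le n$, put
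\[
z_k=\ell(\underbrace{y,\ldots,y}_{k},\underbrace{x,\ldots,x}_{n-k}).
\]
Relation \eqref{eq:Jacobi} with all arguments equal to $x$ reads $\binom{2n-1}{n}z_1=0$, so $z_1=0$. Since $A$ is free, it has a derivation $D$, of even degree $d$, with $Dx=y$. By the Leibniz rule, $Dy=nz_1=0$, and therefore
\[
Dz_k=(n-k)\,z_{k+1}\qquad(1\le k<n).
\]
By induction, all the $z_k$ vanish. Hence $\bbk x\oplus\bbk y$ is closed under $\ell$, and so it is all of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \ref{K1} and \eqref{eq:dual}, the four operads
\[
\tLie^n_d,\qquad \tCom^n_{-d-1},\qquad \Lie^n_{d+n-1},\qquad \ttCom^n_{-d-n}
\]
are either all Koszul or all non-Koszul, and the theorem says that they are Koszul exactly for odd $d$. For odd $d$, the second of them is Koszul by Proposition~\ref{prop:tCom}.

Let $d$ be even, let $\calP=\tLie^n_d$, and let $A$ be the algebra of Lemma~\ref{lm:free}. By \eqref{eq:low} and \eqref{eq:Jacobi}, the components of $\calP^{\ac}$ of weights one and two are the trivial one-dimensional representations of $S_n$ and $S_{2n-1}$. By \eqref{eq:dual} and Proposition~\ref{prop:tCom}, its component of weight three is zero. So, up to shifts of degree, the Koszul complex of $A$ has
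\[
K_3=0,\qquad K_2=S^{2n-1}(A),\qquad K_1=S^n(A).
\]
If $\calP$ were Koszul, the map $K_2\to K_1$ would be injective by \ref{K3}. But $A$ is even and two-dimensional, so $\dim K_2=2n>n+1=\dim K_1$.
\end{proof}

\begin{remark}
The method also proves the main theorem of \cite{DMR2}, that the nonsymmetric operad with an $n$-ary generator $\mu$ of degree $0$ and the relation $\sum_i\mu\circ_i\mu=0$ is not Koszul. Its dual is totally associative with an odd generator, so $K_3=0$ by the computation in Proposition~\ref{prop:tCom}. In the free algebra $A$ on $x$, put $y=\mu(x,\ldots,x)$ and $Dx=y$. The relation gives $Dy=0$, whence $n!\,\mu(y,\ldots,y)=D^n\mu(x,\ldots,x)=0$. The differential on $K_2=A^{\otimes(2n-1)}$ applies $\mu$ to blocks of $n$ consecutive factors, so $y^{\otimes(2n-1)}$ is a nonzero cycle.
\end{remark}

\section{The positivity criterion is inconclusive for every \texorpdfstring{$n\ge3$}{n>2}}\label{sec:positivity}

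Let $\calP=\tLie^n_0$. By the description of $\calP^{\ac}$ in the last proof, its Poincar\'e series, that is, the exponential generating function of the Euler characteristics of its components, is
\[
f(t)=t-\frac{t^n}{n!}+\frac{t^{2n-1}}{(2n-1)!}.
\]
If $\calP$ were Koszul, the compositional inverse of $f$ would be $\sum_k\dim\calP(k)\,t^k/k!$, see \cite{GiKa,MaRe}. The positivity criterion consists in looking for a negative coefficient of this inverse. For $n=3$, the following result is the theorem of \cite[Sec.~6]{DMR}.

\begin{theorem}\label{th:positive}
For every $n\ge3$, the compositional inverse $g$ of $f$ equals $t\,h(t^{n-1})$ for a power series $h$ all of whose coefficients are positive.
\end{theorem}

\begin{proof}
Put $m=n-1$. We have $f(\zeta t)=\zeta f(t)$ for every complex $m$-th root of unity $\zeta$. The same then holds for $g$, so $g=t\,h(t^m)$, where $h(u)=\sum_{k\ge0}a_ku^k$ and $a_0=1$.

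Since $m\ge2$, we have $\binom{2m}{m}>4$, which says that the polynomial $X^2-X/m!+1/(2m)!$ has positive discriminant. Its roots $\alpha,\beta$ are thus real, and they are positive because their sum and product are. Now
\[
f'(t)=1-\frac{t^m}{m!}+\frac{t^{2m}}{(2m)!}=(1-\alpha t^m)(1-\beta t^m),
\]
so differentiating $f(g(t))=t$ gives
\[
g'=\frac1{(1-\alpha g^m)(1-\beta g^m)}=\sum_{j\ge0}c_j\,g^{mj},\qquad c_j=\sum_{i=0}^j\alpha^i\beta^{j-i}>0 .
\]
For $k\ge1$, compare the coefficients of $t^{km}$, writing $[u^r]$ for the coefficient of $u^r$:
\[
(km+1)\,a_k=\sum_{j=1}^kc_j\,[u^{k-j}]\,h(u)^{mj}.
\]
The right hand side is a polynomial in $a_0,\ldots,a_{k-1}$ with nonnegative coefficients, and its last summand is $c_k>0$. By induction, $a_k>0$ for all $k$.
\end{proof}

\begin{remark}
Equations $g'=\varphi(g)$, where $\varphi$ has nonnegative coefficients, are standard in the enumeration of increasing trees \cite{BFS}; the point here is that $1/f'$ is such a series. The proof applies equally to the nonsymmetric series $t-t^n+t^{2n-1}$ whenever $n^2\ge4(2n-1)$, that is, for all $n\ge8$. The case $n=8$ is the positivity theorem of \cite{DMR2}, where an argument of Speyer for it is also acknowledged.
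\end{remark}

\section{Veronese powers and Koszul duality}\label{sec:Veronese}

Let $\calP$ be any connected weight graded operad, let $k\ge1$, and put $E=\calP_{(k)}$. The quadratic Veronese power $q\calP^{[k]}$ is $\calT(E)/(R)$, where $R$ is the kernel of the composition map from two-vertex trees $\calT(E)_{(2)}$ to $\calP$. The pure cooperad $\calP^{\ac}_{[k]}$ is the dg subcooperad of $\mathsf B(\calP)$ cogenerated by $sE$, by which we mean the largest one contained in $\calT^c(sE)$. As its authors point out, the following statement is close to a tautology, and we claim no novelty for the proof.

\begin{proposition}[{\cite[Sec.~4]{DMR}}]
The cooperads $\bigl(q\calP^{[k]}\bigr)^{\ac}$ and $\calP^{\ac}_{[k]}$ coincide.
\end{proposition}

\begin{proof}
The bar differential sends $\calT^c(sE)$ into the span of trees with one label of weight $2k$ and all other labels in $sE$. This span meets $\calT^c(sE)$ in zero. So every subcomplex of $\mathsf B(\calP)$ contained in $\calT^c(sE)$ lies in the kernel $Z$ of the differential restricted to $\calT^c(sE)$. Put $\calQ=q\calP^{[k]}$. The morphism $\calQ\to\calP$ is the identity on $E$ and is injective on $\calT(E)_{(2)}/R$, so $Z$ may be computed in $\mathsf B(\calQ)$ instead. Hence $Z=\calQ^{\ac}$. This is a subcooperad with zero differential, and therefore it is the largest dg subcooperad in question.
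\end{proof}

\begin{thebibliography}{99}

\bibitem{BFS} F.~Bergeron, P.~Flajolet and B.~Salvy, \emph{Varieties of increasing trees}, CAAP '92, Lecture Notes in Comput. Sci. \textbf{581}, Springer, 1992, 24--48.

\bibitem{dB} M.~de Bondt, \emph{Quasi-translations and singular Hessians}, arXiv:1501.05168.

\bibitem{DoKh} V.~Dotsenko and A.~Khoroshkin, \emph{Gr\"obner bases for operads}, Duke Math. J. \textbf{153} (2010), 363--396.

\bibitem{DMR2} V.~Dotsenko, M.~Markl and E.~Remm, \emph{Non-Koszulness of operads and positivity of Poincar\'e series}, Doc. Math. \textbf{25} (2020), 309--328.

\bibitem{DMR} V.~Dotsenko, M.~Markl and E.~Remm, \emph{Veronese powers of operads and pure homotopy algebras}, Eur. J. Math. \textbf{6} (2020), 829--863. Numbering as in arXiv:1706.04893.

\bibitem{GeKa} E.~Getzler and M.~Kapranov, \emph{Cyclic operads and cyclic homology}, Geometry, topology, \& physics, Int. Press, 1995, 167--201.

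\bibitem{GiKa} V.~Ginzburg and M.~Kapranov, \emph{Koszul duality for operads}, Duke Math. J. \textbf{76} (1994), 203--272.

\bibitem{GoNo} P.~Gordan and M.~Noether, \emph{Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet}, Math. Ann. \textbf{10} (1876), 547--568.

\bibitem{HaWa} P.~Hanlon and M.~Wachs, \emph{On Lie $k$-algebras}, Adv. Math. \textbf{113} (1995), 206--236.

\bibitem{Ho} E.~Hoffbeck, \emph{A Poincar\'e--Birkhoff--Witt criterion for Koszul operads}, Manuscripta Math. \textbf{131} (2010), 87--110.

\bibitem{LoVa} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. \textbf{346}, Springer, 2012.

\bibitem{MaRe} M.~Markl and E.~Remm, \emph{(Non-)Koszulness of operads for $n$-ary algebras, galgalim and other curiosities}, J. Homotopy Relat. Struct. \textbf{10} (2015), 939--969. Numbering as in arXiv:0907.1505.

\bibitem{Re} E.~Remm, \emph{Deformation quantization of nonassociative algebras}, arXiv:2201.06627.

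\end{thebibliography}

\end{document}
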